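\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\bfw{{\mathbf W}}
\newcommand\bfe{{\mathbf E}}
\newcommand\bfp{{\mathbf P}}
\newcommand\bfv{{\mathbf v}}
\newcommand\bfm{{\mathsf m}}
\newcommand\bfn{{\mathsf N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\len}{length}

\begin{document}
\title{The Verlinde bundles in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the simple semihomogeneous factors of the Verlinde bundles of a curve over any algebraically closed field. The bundles are the direct sum of these factors exactly when the characteristic does not divide both the rank and the level. Otherwise, new indecomposable summands appear. We find all of them in genus $1$, and those in the regular blocks in higher genus. The other blocks can jump in families of ordinary curves.
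\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Verlinde bundles}
Let $X$ be a smooth connected projective curve of genus $g\geq1$ over an algebraically closed field $\Bbbk$ of characteristic $p\geq0$. We write $A$ for its Jacobian and $K$ for its canonical bundle, and we fix a theta characteristic $\kappa$. When $p=2$, the theorems are stated for the canonical choice $\kappa=\cO(\frac12\operatorname{div}df)$, with $f$ not a square. The effect of changing $\kappa$ is given by \eqref{shift} below.

A family $E$ of degree $0$ bundles on $X$ determines the line bundle
$$\Theta(E)=\det R\Gamma(X,E\otimes\kappa)^{-1}$$
on its base. This gives a symmetric principal polarization $\Theta$ on $A$, and a line bundle $\Theta$ on the stack of semistable bundles of rank $n$ and degree $0$. The Verlinde bundles of Popa \cite{Po} are the direct images
$$\bfe_{n,\ell}={\det}_\star\Theta^\ell$$
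on $A$. Throughout, we write
$$n=hr,\qquad \ell=hk,\qquad \gcd(r,k)=1.$$

Over $\mathbb C$, Oprea expressed $\bfe_{n,\ell}$ as an explicit sum of simple semihomogeneous bundles, first for $g=1$ \cite{O1}, and then for all $g$ and odd $h$ \cite{O2}. He suggested in \cite{O1} that in positive characteristic the answer for elliptic curves should be different, and should depend on the Hasse invariant. We extend the splitting theorem of \cite{O2} to every characteristic in which it is true, and we study what replaces it in the others.

\subsection{The building blocks}
In Section \ref{gen} we construct an autoequivalence $\Phi=\Phi_{r,k}$ of $D^b(A)$ which takes sheaves of finite length to semihomogeneous bundles of slope $\frac kr\Theta$. For a finite subscheme $Z\subset A$, set
$$\bfw_Z=\Phi(\cO_Z).$$
This bundle has rank $r^g\len Z$, and it is indecomposable exactly when $Z$ is connected. A reduced point $\xi$ gives a simple bundle $\bfw_\xi$. Over $\mathbb C$, this is the bundle $\bfw_{r,k,\xi}$ of \cite{O2}.

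Let $A[j]$ be the $j$-torsion group scheme, and let $\iota(j)$ be the length of its identity component. For $\xi\in A[h](\Bbbk)$, we write $\bfp_\xi$ for the bundle attached to the connected component of $A[h]$ through $\xi$. It is indecomposable of rank $r^g\iota(h)$.

\subsection{The splitting of the Verlinde bundles}

\subsubsection{}
For a subset $S\subset\mathbb Z/(n+\ell)$ with $n$ elements, put
$$w(S)=(n+\ell)^{n(g-1)}\prod_{s\neq t\in S}\left|2\sin\frac{s-t}{n+\ell}\pi\right|^{1-g},\qquad \bfv_g(n,\ell)=\sum_Sw(S).$$
The group $\operatorname{Stab}S$ of translations preserving $S$ has order dividing $h$, and every divisor occurs. For $j\mid h$ we define the positive number
$$\bfn_j=\frac1{j^{2g}(r+k)^g}\sum_{|\operatorname{Stab}S|=h/j}w(S).$$

We speak of the {\it spin case} when $h$ is even and $rk$ is odd. Let $\phi_j$ be the indicator function of $A[j](\Bbbk)$, with one exception: in the spin case, if $j$ is odd and $p\neq2$, we set
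$$\phi_j(\xi)=\begin{cases}2^{-g}(-1)^{h^0(\kappa\otimes\xi^j)}&\text{if }\xi^{2j}=\cO,\\0&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{t1}
There is a canonical decomposition $\bfe_{hr,hk}=\bigoplus_\xi\bfe_\xi$ into blocks, indexed by $\xi\in A[h](\Bbbk)$. The block $\bfe_\xi$ is an iterated extension of
\begin{equation}\label{mult}
\bfm_\xi=\sum_{j\mid h}\bfn_j\,\iota(j)\,\phi_j(\xi)
\end{equation}
copies of $\bfw_\xi$. If $p\nmid h$, in particular if $p=0$, then
$$\bfe_{hr,hk}\cong\bigoplus_\xi\bfw_\xi^{\oplus\bfm_\xi}.$$
If $p\mid h$, then $\bfe_{hr,hk}$ is not a direct sum of simple bundles.
\end{theorem}

For $\Bbbk=\mathbb C$ and $h$ odd this is Theorem 1 of \cite{O2}, with the sum rearranged. For $p\nmid h$ and outside the spin case, it can be written as
\begin{equation}\label{naive}
\bfe_{hr,hk}\cong\bigoplus_{j\mid h}\bfw_{A[j]}^{\oplus\bfn_j}.
\end{equation}
Here the $\bfn_j$ are integers, by M\"obius inversion.

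\subsubsection{}
Suppose now that $p\mid h$. The case $p=2$, $h\equiv2\bmod4$, $rk$ odd will be called {\it exceptional}. We say that $\xi\in A[h](\Bbbk)$ is {\it regular} if
$$\xi^{h/p}\neq\cO.$$
In the exceptional case, this condition is replaced by $h^0(\kappa\otimes\xi^{h/2})=0$.

\begin{theorem}\label{t2}
Assume that $p\mid h$.
\begin{itemize}
\item[(i)] If $\xi$ is regular, then
$$\bfe_\xi\cong\bfp_\xi^{\oplus\bfm_\xi/\iota(h)}.$$
Outside the spin case, no other block is a sum of copies of $\bfp_\xi$.
\item[(ii)] Fix $X$, $h$ and $r$. Then $\bfe_{hr,hk}$ is the direct sum of copies of $\bigoplus_\xi\bfp_\xi$ and of a bundle whose rank is $O(1/k)\cdot\operatorname{rank}\bfe_{hr,hk}$ as $k\to\infty$.
\end{itemize}
\end{theorem}

No genericity is assumed here. Outside the exceptional case, the regular points make up a proportion $1-p^{-\gamma}$ of $A[h](\Bbbk)$, where $\gamma$ is the $p$-rank. For $h$ odd, the exponent in (i) is Oprea's multiplicity for a point of the same order as $\xi$.

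\subsection{Genus one versus higher genus}
Formula \eqref{naive} makes sense when $p\mid h$, and it is consistent with Theorem \ref{t2}(i). It is thus the natural candidate for the full answer. The next two theorems show that it holds if and only if $p\nmid h$ or $g=1$.

\begin{theorem}\label{t3}
Let $g=1$. Outside the spin case, \eqref{naive} holds in every characteristic. In the spin case, in every characteristic,
$$\bfe_{hr,hk}\cong\bigoplus_{j\mid h,\ j\text{ odd}}\left(\bfw_{Z_j}^{\oplus\bfn_j}\oplus\bfw_{A[2j]}^{\oplus(\bfn_{2j}-\bfn_j/2)}\right)\oplus\bigoplus_{j\mid h,\ 4\mid j}\bfw_{A[j]}^{\oplus\bfn_j},$$
where $Z_j$ is the effective divisor $A[2j]-t_\kappa^\star A[j]$.
\end{theorem}

This confirms the expectation of \cite{O1}. For instance, for odd $p$ the indecomposable summands of $\bfe_{p,p}$ have ranks $1$ and $p$ if $X$ is ordinary, and ranks $1$ and $p^2$ if $X$ is supersingular.

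\begin{theorem}\label{t4}
Let $g\geq2$ and $p\mid h$.
\begin{itemize}
\item[(i)] Outside the spin case, \eqref{naive} fails for every curve $X$.
\item[(ii)] Let $p=2$, and let $X$ be ordinary of genus $3$. If $X$ is not hyperelliptic, then $\dim\Hom(\bfw_\xi,\bfe_{2,2})=1$ for all $\xi\in A[2](\Bbbk)$. If $X$ is hyperelliptic, this dimension is at least $2$ for some $\xi$.
\end{itemize}
\end{theorem}

We do not obtain the complete decomposition of the irregular blocks when $g\geq2$. Both kinds of curves in (ii) exist, and their polarized $2$-divisible groups are isomorphic. Hence no formula in terms of the numerical data and the $p$-divisible group of $A$ can give this decomposition in general.

\subsection{Methods and related work}
\subsubsection{}
As in \cite{O2}, the splitting is governed by the action of $A[h]$ on generalized theta functions. When $p\mid h$, characters do not determine this action. We let the curve vary instead. The representations then form a maximal Cohen--Macaulay sheaf on the universal torsion scheme, and this sheaf is free wherever that scheme is regular. For elliptic curves, regularity results of this kind go back to Katz and Mazur \cite{KM}. Theorem \ref{t2}(ii) adapts the asymptotic freeness of symmetric powers known for finite groups \cite{Br}.

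\subsubsection{}
We need two numerical inputs, Propositions \ref{dim} and \ref{trace}. The first is the Verlinde formula \cite{BL}, which we require in characteristic $p$. The second gives the trace of a torsion point in characteristic $0$. For odd $h$ it is Theorem 2 of \cite{O2}, which extends a calculation of Beauville \cite{B2}. Signs for even $h$ appear in \cite{AM} in rank $2$ and in \cite{O1} in genus $1$; see \cite{AMW,Me} for related symplectic results. We prove both inputs in the generality needed. The proofs use finite Quot schemes, following the idea of Belkale \cite{Be}, Marian--Oprea \cite{MO} and, for quivers, Derksen--Schofield--Weyman \cite{DSW}.

\subsection{Outline}
Section \ref{gen} translates the problem into one about sheaves on $A[h]$. Theorem \ref{t1} is proved in Section \ref{blocks}, Theorem \ref{t2} in Section \ref{regular}, and Theorems \ref{t3} and \ref{t4} in Section \ref{irregular}. Section \ref{calc} contains the dimension and trace calculations.

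\section{Semihomogeneous bundles and torsion points}\label{gen}

\subsection{Representations as sheaves}
We write the group law of $A$ additively or as a tensor product. Let
$$\cP(x,y)=\Theta(x+y)\otimes\Theta(x)^{-1}\otimes\Theta(y)^{-1}$$
be the Poincar\'e bundle, and let $\widehat\cF$ denote the Fourier--Mukai transform. It is an equivalence, also for abelian schemes \cite{M2}.

The group scheme $A[h]$ is its own Cartier dual. A representation $H$ of $A[h]$ is therefore the same as a coherent sheaf $\cH$ on $A[h]$. We normalize this so that $\widehat\cH$ is the descent of $H\otimes\cO_A$ along $h:A\to A$. Twisting by a character corresponds to a translation, and the regular representation of $A[h]/A[h/j]$ corresponds to $\cO_{A[j]}$. Projective representations correspond to locally free sheaves on $A[h]$, and they are also injective.

\subsection{The functor $\Phi$}
Consider the functors
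$$\mathsf T(\cF)=\cF\otimes\Theta,\qquad \mathsf U(\cF)=R(x+y)_\star(\cF\boxtimes\Theta).$$
The kernel of $\mathsf U$ is $\Theta(x)\otimes\Theta(y)\otimes\cP(x,-y)$, so both are equivalences. By the Euclidean algorithm, the rules
$$\Phi_{1,1}=\mathsf U\circ(-1)^\star,\qquad\Phi_{r,r+k}=\mathsf T\circ\Phi_{r,k},\qquad\Phi_{r+k,k}=\mathsf U\circ\Phi_{r,k}$$
define $\Phi=\Phi_{r,k}$ for all coprime positive $r,k$. The next lemma is a form of Mukai's theory \cite{M1} which is insensitive to the characteristic.

\begin{lemma}\label{phi}
If $\cF$ has finite length, then $\Phi(\cF)$ is a vector bundle, and
$$r^\star\Phi(\cF)\cong\Theta^{rk}\otimes\widehat\cF^{\,\oplus r^g},\qquad h^0(\Phi(\cF)\otimes\Theta)=(r+k)^g\len\cF.$$
Conversely, let $\bfe$ be a bundle with $r^\star\bfe\cong\Theta^{rk}\otimes\widehat\cH$, where $\cH$ has finite length. Then $\bfe\cong\Phi(\cF)$ for a sheaf $\cF$ with $\cF^{\oplus r^g}\cong\cH$.
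\end{lemma}

{\it Proof:} Unwinding the definition, we have
$$\Phi(\cF)=Rf_\star(z_0^\star\cF\otimes\Theta_B),\qquad f=-z_0+z_1+\dots+z_m:A^{m+1}\to A.$$
Here $\Theta_B$ is a product of pullbacks of $\Theta$ by integral linear forms $\varphi$ in the $z_i$. By the theorem of the cube, it depends only on $B=\sum\varphi^2$. We start with $m=1$ and $B=z_1^2$. The functor $\mathsf T$ adds $f^2$ to $B$, while $\mathsf U$ introduces a variable $z_{m+1}$ and adds $z_{m+1}^2$.

There is an integral vector $u$ with
$$z_0(u)=0,\qquad f(u)=r,\qquad B(u,\cdot)=kf+z_0.$$
Indeed, start with $(0,1)$, keep $u$ under $\mathsf T$, and append the entry $k$ under $\mathsf U$. The form $B$ is positive definite on the lattices $\{z_0=0\}$ and $\{z_0=f=0\}$. The vector $u$ is orthogonal to the second lattice, and together they span a sublattice of index $r$ in the first. As $B(u,u)=rk$, the two determinants have ratio $k/r$. The first is unchanged by $\mathsf U$ and the second by $\mathsf T$, so they equal $k$ and $r$.

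It follows that $\cG=Rz_{0\star}(\Theta_B|_{\ker f})$ is a vector bundle of rank $r^g$. It also follows that $\Phi_{r,k}(\cO_\xi)$ has $k^g$ sections and no other cohomology. Applied to $\Phi_{r,r+k}$, this gives the formula for $h^0$.

The base change of $f$ by $r:A\to A$ is the projection $\ker f\times A\to A$, via $(z,x)\mapsto z+ux$. Since $B(z+ux)=B(z)+2z_0x+rkx^2$ for $z\in\ker f$, we obtain
$$r^\star\Phi(\cF)\cong\Theta^{rk}\otimes\widehat{\cF\otimes\cG}$$
for every $\cF\in D^b(A)$. This proves the first statement. For the converse, take $\cF=\Phi^{-1}(\bfe)$, so that $\cF\otimes\cG\cong\cH$. \qed

\vskip.1in
In particular, $\bfw_\xi$ is characterized by its pullback under $r$. This identifies it with the bundle of \cite{O2}.

\subsection{The sheaf attached to a Verlinde bundle}
\subsubsection{}
Let $G_1,G_2$ be families of virtual bundles of degree $0$ and ranks $n_1,n_2$. Deligne's formula for the determinant of cohomology \cite[\S7]{D} gives
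\begin{equation}\label{deligne}
\Theta(G_1\otimes G_2)\cong\Theta(G_1)^{n_2}\otimes\Theta(G_2)^{n_1}\otimes\cP(\det G_1,\det G_2).
\end{equation}
Serre duality gives $\Theta(G^\vee)\cong\Theta(G)$.

\subsubsection{}\label{model}
We replace the stack by a smooth projective morphism $\det:M\to A$, on which $A$ acts by tensoring. For $g=1$ we take the coarse moduli space $M=\Sym^nX$, which is a projective bundle over $A$. For $g\geq2$ we fix $o\in X$ and take the Hecke variety of pairs $E\subset E'$, with $E'$ stable of rank $n$ and degree $1$ and $E'/E\cong\cO_o$. It exists in families of pointed curves \cite{L}.

The Hecke variety computes the same direct image. Indeed, the stack of all pairs $E\subset E'$ is a projective bundle over the stacks of bundles of degree $0$ and of degree $1$. Bundles with a destabilizing subbundle of type $(n_1,d_1)$ and quotient of type $(n_2,d_2)$ have codimension at least
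$$n_1n_2(g-1)+d_1n_2-d_2n_1.$$
This is at least $2$ when $g\geq2$, and also in degree $0$ when $g=1$. So sections of line bundles extend over the unstable loci.

\subsubsection{}
Let $M_0$ be the fiber of $M$ over the origin, and set
$$\cL=\Theta|_{M_0},\qquad H=H^0(M_0,\cL^\ell).$$
The tensor product $t:M_0\times A\to M$ is the base change of $n:A\to A$. By \eqref{deligne}, we have $t^\star\Theta\cong\cL\boxtimes\Theta^n$, and hence
\begin{equation}\label{lin}
t^\star\Theta^h\cong\cL^h\boxtimes h^\star\Theta^r.
\end{equation}
As in \cite{O2}, we give $\cL^h$ the $A[h]$-linearization which makes \eqref{lin} equivariant for the antidiagonal action. Then $H$ is a representation of $A[h]$, and flat base change and descent give
\begin{equation}\label{pull}
r^\star\bfe_{n,\ell}\cong\Theta^{rk}\otimes\widehat\cH.
\end{equation}
By Lemma \ref{phi}, there is a sheaf $\cF$ on the scheme $A[h]$ with
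\begin{equation}\label{F}
\bfe_{n,\ell}\cong\Phi(\cF),\qquad\cF^{\oplus r^g}\cong\cH.
\end{equation}
Decomposing $\bfe_{n,\ell}$ is thus the same as decomposing $\cF$.

Equation \eqref{pull} defines $\cH$ for any line bundle $\kappa$ of degree $g-1$. Replacing $\kappa$ by $\kappa\otimes\eta$ twists $\bfe_{n,\ell}$ by $\cP(\cdot,\eta)^\ell$ and $\Theta$ by $\cP(\cdot,\eta)$. Therefore
\begin{equation}\label{shift}
\kappa\mapsto\kappa\otimes\eta\quad\text{translates }\cH\text{ by }\eta^{(h-1)rk}.
\end{equation}

\section{The block decomposition}\label{blocks}

We prove Theorem \ref{t1} using the following two statements, which are established in Section \ref{calc}.

\begin{proposition}\label{dim}
In every characteristic, $\dim H=\frac{r^g}{(r+k)^g}\bfv_g(n,\ell)$.
\end{proposition}

\begin{proposition}\label{trace}
Let $p=0$, and let $\alpha\in A[h]$ have order $\delta$. Then
$$\Tr(\alpha,H)=\epsilon(\alpha)\frac{r^g}{(r+k)^g}\,\bfv_{\delta(g-1)+1}\left(\frac n\delta,\frac\ell\delta\right).$$
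Here $\epsilon(\alpha)=(-1)^{h^0(\kappa\otimes\alpha^{h/2})+h^0(\kappa)}$ in the spin case, and $\epsilon(\alpha)=1$ otherwise.
\end{proposition}

\subsection{Lifting}
Let $p>0$. Let $R$ be a complete noetherian local domain of characteristic $0$ with residue field $\Bbbk$. Consider a lift $X_R$ of the pointed curve $(X,o)$, and a line bundle $\kappa_R$ lifting $\kappa$. We do not require $\kappa_R$ to be a theta characteristic. Put $a=\binom h2rk$ and
$$T=\{\xi:\ \xi^h\cong(\kappa_R^2\otimes K^{-1})^a\}\subset A_R.$$
This scheme is finite and flat over $R$, with closed fiber $A[h]$.

\begin{lemma}\label{family}
There is a coherent sheaf $\cH_R$ on $T$, free over $R$, whose geometric fibers are the sheaves defined by \eqref{pull}.
\end{lemma}

{\it Proof:} By Proposition \ref{dim} and \eqref{deligne}, $h^0(\Theta^\ell)$ is constant on the fibers of $M_R\to A_R$. By Grauert's theorem, the Verlinde bundle $\bfe_R$ is locally free and commutes with base change. Let $\cH_R$ be the inverse Fourier--Mukai transform of $r^\star\bfe_R\otimes\Theta^{-rk}$. Its derived restriction to the closed fiber is the sheaf $\cH$. Hence $\cH_R$ is a sheaf, finite and flat over $R$. By \eqref{shift}, the ideal of $T$ kills its geometric generic fiber. By flatness, it kills $\cH_R$. \qed

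\vskip.1in
Let $R_0=W(\Bbbk)[[t_1,\dots,t_{3g-2}]]$ be the universal deformation ring of $(X,o)$. Let $R_1$ be its normalization in a finite field extension over which all theta characteristics and $h$-torsion points are defined. Over $R_1$ we take $\kappa_R$ to be a theta characteristic, so that $T=A_R[h]$. A tilde denotes objects on the geometric generic fiber. Since ordinary curves are dense in moduli \cite{Ko}, the family over $R_1$ has ordinary fibers of characteristic $p$.

\subsection{The multiplicities}
\subsubsection{}
The blocks $\bfe_\xi$ are the images under $\Phi$ of the stalks $\cF_\xi$. If $p\nmid h$, then $A[h]$ is reduced, so $\bfe_\xi$ is a sum of copies of $\bfw_\xi$. We must show that $\len\cF_\xi=\bfm_\xi$.

Let first $p=0$. As in the last section of \cite{O2}, the identity $\prod_{i=0}^{\delta-1}|2\sin(x+i\pi/\delta)|=|2\sin\delta x|$ gives
$$\bfv_{\delta(g-1)+1}\left(\frac n\delta,\frac\ell\delta\right)=\sum_{\delta\text{ divides }|\operatorname{Stab}S|}w(S).$$
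Let $e_h$ be the Weil pairing. Proposition \ref{trace} and the orthogonality of characters yield
$$\len\cF_\xi=\sum_{j\mid h}\bfn_j\cdot\frac1{(h/j)^{2g}}\sum_{\alpha\in A[h/j]}\epsilon(\alpha)e_h(\xi,\alpha).$$
We claim that the inner average is $\phi_j(\xi)$. Unless we are in the spin case with $j$ odd, $\epsilon$ is trivial on $A[h/j]$ and this is clear. In the remaining case, $\epsilon(\alpha)$ depends only on $\eta=\alpha^{h/2}$, so the average vanishes unless $\xi^{2j}=\cO$. If $\xi^{2j}=\cO$, then $e_h(\xi,\alpha)=e_2(\xi^j,\eta)$. By the Riemann--Mumford relation \cite{Mu}, the average is then
$$2^{-2g}\sum_{\eta\in A[2]}(-1)^{h^0(\kappa\otimes\xi^j)+h^0(\kappa\otimes\xi^j\otimes\eta)}=2^{-g}(-1)^{h^0(\kappa\otimes\xi^j)}.$$

\subsubsection{}
Let $p>0$. By Lemma \ref{family} over $R_1$, the length of $\cF_\xi$ is the sum of the $\bfm_{\tilde\xi}$ over the lifts $\tilde\xi\in\tilde A[h]$ of $\xi$. So we need
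$$\sum_{\tilde\xi}\phi_j(\tilde\xi)=\iota(j)\phi_j(\xi).$$
The specialization $\tilde A[j]\to A[j](\Bbbk)$ is onto, with kernel of order $\iota(j)$. For $p\neq2$ it preserves the parity of theta characteristics \cite{Mu}. This settles everything except the spin case with $p=2$ and $j$ odd.

In that case, the lifts of $\xi\in A[2j](\Bbbk)$ to $\tilde A[2j]$ correspond to the lifts of the theta characteristic $\kappa'=\kappa\otimes\xi^j$. We must show that the sum of $(-1)^{h^0}$ over these lifts is $2^g$ if $\kappa'$ is canonical, and $0$ otherwise.

The canonical theta characteristic is preserved by specialization, since its Frobenius twist is $F_\star\cO/\cO$. By specializing in two steps, we may therefore assume that $X$ is ordinary. The lifts of any $\kappa'$ then form an orbit of a fixed subgroup $\Gamma\subset\tilde A[2]$ of order $2^g$. An ordinary curve has no nonzero exact regular differentials, so $h^0(\kappa)=0$, and all lifts of $\kappa$ are even. By the Riemann--Mumford relation, $\Gamma$ is maximal isotropic, and the parity is a nonconstant affine function on every other orbit. This proves \eqref{mult}.

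\subsection{Failure of semisimplicity}

\begin{lemma}\label{orbit}
Let $n\geq2$. Consider the $A[n]$-equivariant rational map
$$M_0\dashrightarrow|n\Theta|,\qquad E\mapsto\{x\in A:\ h^0(E\otimes x\otimes\kappa)\neq0\},$$
which is given by sections of $\cL$. The image of a general point has trivial stabilizer scheme in $A[n]$.
\end{lemma}

{\it Proof:} The stack of bundles with trivial determinant is irreducible, so one example suffices. Take $E=\bigoplus x_i$, with $\sum x_i=0$ and $x_i-x_j\notin A[n]$ for $i\neq j$. Its image is the reduced divisor $\sum t_{x_i}^\star\Theta$. A $\Bbbk$-point of the stabilizer permutes the components, so it has the form $x_i-x_j$ and is zero. A tangent vector to the stabilizer is an invariant vector field tangent to each component. It vanishes because the polarization is principal. \qed

\vskip.1in
Let $p\mid h$, and suppose that $\bfe_{n,\ell}$ is a sum of simple bundles. By \eqref{F}, $H$ is a sum of characters. Now $A[p]$ contains a subgroup isomorphic to $\mathbb Z/p$ or to $\alpha_p$. This subgroup acts trivially on $H$, hence on all ratios $s/s'=s(s')^{\ell-1}/(s')^\ell$ of sections of $\cL$. This contradicts Lemma \ref{orbit}, and completes the proof of Theorem \ref{t1}. \qed

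\section{The regular blocks}\label{regular}

\subsection{The universal torsion scheme}
We work over $R_0$, with any lift $\kappa_R$. Let $\overline T$ be the reduction of $T$ modulo $p$. It has dimension $3g-2$.

\begin{lemma}\label{tangent}
Let $p\mid h$. If $\xi$ is regular, then $\overline T$ is regular at $\xi$. In the exceptional case, the tangent space of $\overline T$ at any $\xi$ has dimension $3g-2+h^0(\kappa\otimes\xi^{h/2})$.
\end{lemma}

{\it Proof:} Setting $D=\kappa_R^{(h-1)rk}\otimes\xi^{-1}$ identifies $T$ with the scheme of line bundles $D$ such that $D^h\cong K^a$. Let $\nabla$ be the connection on $D^h$ for which $h$-th powers of local sections of $D$ are horizontal.

Consider a first order deformation of $X$, given by a cocycle of vector fields $v$. The induced deformation of $K^a$ is glued by the Lie derivatives $\operatorname{Lie}_v$. The $h$-th power of any deformation of $D$ is glued by the operators $\nabla_v$, because a derivation kills $h$-th powers. The two deformations therefore differ by the image of $[v]$ under the map
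$$\beta:H^1(T_X)\to H^1(\cO_X)\quad\text{induced by}\quad v\mapsto\operatorname{Lie}_v-\nabla_v.$$
The deformations of $D$ contribute $g$ free parameters. So the tangent space has dimension $3g-2+\dim\operatorname{coker}\beta$.

Outside the exceptional case, $p$ divides $a$. Then $\operatorname{Lie}$ is the connection whose horizontal sections are the $p$-th powers of sections of $K^{a/p}$. Hence $\operatorname{Lie}-\nabla$ is a form $\omega\in H^0(K)$. If $\omega=0$, comparing horizontal sections gives $D^{h/p}\cong K^{a/p}$, that is, $\xi^{h/p}=\cO$. For regular $\xi$, the map $\omega:T_X\to\cO_X$ thus has finite cokernel, and $\beta$ is onto.

In the exceptional case, $a$ is odd. Let $s$ be a local generator of $D^{h/2}$, and write $s^2=f\,dz^a$. Our operator is $u\,\partial_z\mapsto(uf)'/f$. By Serre duality, the transpose of $\beta$ is
$$H^0(K)\to H^0(K^2),\qquad w\,dz\mapsto f\,(w/f)'\,dz^2.$$
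Its kernel consists of the forms for which $w/f$ is a square. These are the squares of the sections of $D^{h/2}\otimes K^{(1-a)/2}\cong\kappa\otimes\xi^{h/2}$. \qed

\subsection{Proof of Theorem \ref{t2}}
\subsubsection{}
By Lemma \ref{family}, the stalk of $\cH_R/p$ at $\xi$ is free over $R_0/p$. It is therefore a maximal Cohen--Macaulay module over $\cO_{\overline T,\xi}$. If $\xi$ is regular, it is free over this ring, by Lemma \ref{tangent} and the Auslander--Buchsbaum formula. Restricting to the closed fiber, we find that $\cH_\xi$ is free over $\cO_{A[h],\xi}$. So is its summand $\cF_\xi$, and this gives the formula in (i).

Conversely, if $\cF_\xi$ is free, then so is $\cH_R$ at $\xi$, by flatness. Hence $\bfm_{\tilde\xi}$ is the same for all lifts of $\xi$. Suppose that we are not in the spin case and that $\xi^{h/p}=\cO$. Then $\xi$ has lifts $\xi_1\in\tilde A[h/p]$ and $\xi_2\notin\tilde A[h/p]$. The order of $\xi_1$ divides that of $\xi_2$, so $\bfm_{\xi_1}-\bfm_{\xi_2}\geq\bfn_{h/p}>0$. This is a contradiction.

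\subsubsection{}
For (ii), let $G=A[h]$, and let $\Lambda=\Gamma(\cO_{A[h]})$ be its group algebra. The bundle $\cL$ is semiample by \cite{F}. So $S=\bigoplus_kH^0(\cL^{hk})$ is a finitely generated graded domain, say of dimension $d+1$. By Lemma \ref{orbit}, $G$ has a free orbit $Z$ in $\operatorname{Proj}S$. For suitable $c$, the space $S_c$ maps onto $H^0(Z,\cO(c))\cong\Lambda$. Choose $s\in S_c$ mapping to a generator, and consider
$$S^G\otimes\Lambda\to S,\qquad f\otimes\lambda\mapsto f\cdot\lambda(s).$$
The map $\operatorname{Spec}S\to\operatorname{Spec}S^G$ is a $G$-torsor near an orbit lying over $Z$, and our map is bijective on that fiber. It is therefore injective, with cokernel a torsion $S^G$-module. So $S_k$ contains a free $\Lambda$-module of codimension $O(k^{d-1})$, while $\dim S_k$ grows like $k^d$. Free $\Lambda$-modules are injective, so this submodule is a direct summand. Now apply \eqref{F} and the Krull--Schmidt theorem. \qed

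\section{The irregular blocks}\label{irregular}

\subsection{Elliptic curves}
Let $g=1$. By \eqref{shift}, we may take $\kappa=\cO$, also when $p=2$. We fix $r,k$, and write $\cF_h$ and $H_h$ to record $h$. Here $M_0=|n\Theta|$, so
$$H_h=\Sym^\ell V,\qquad V=H^0(A,\Theta^n)^\vee.$$
Up to a character, $A[h]$ acts through the theta group of $\Theta^n$.

\begin{lemma}\label{rec}
Let $p\mid h$. Then $\cF_h\cong\cG\oplus\cF'$, with $\cG$ locally free on $A[h]$. Outside the exceptional case, $\cF'$ is a translate of $\cF_{h/p}$. In the exceptional case, $\cF'$ is a sum of $\len\cF_{h/2}$ indecomposable sheaves of length $\iota(2)-1$.
\end{lemma}

{\it Proof:} By Krull--Schmidt, it suffices to prove the corresponding statement for $H_h$.

Suppose first that $X$ is ordinary, so that $A[n]\cong\mathbb Z/n\times\mu_n$. Then $V$ has a basis $x_i$, $i\in\mathbb Z/n$, shifted by $\mathbb Z/n$, with $x_i$ of weight $i$ for $\mu_n$. The $p$-part of $\mathbb Z/h$ acts freely on the monomials not fixed by $\mathbb Z/p$, so these span a projective representation. The fixed monomials are the monomials of degree $\ell/p$ in the $n/p$ elements $\prod_{c=0}^{p-1}x_{i+cn/p}$. Up to a character, they span $H_{h/p}$, viewed as a representation through $p:A[h]\to A[h/p]$. This proves the lemma for ordinary $X$, including the exceptional case.

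Now let $X$ be supersingular. We argue in two steps.

\vskip.05in
{\it Step 1.} Let $C\cong\alpha_p$ be the kernel of Frobenius, with group algebra $J=\Bbbk[\partial]/\partial^p$. For a $C$-module $N$, set $\mathsf t(N)=\ker\partial/\operatorname{im}\partial^{p-1}$. Its dimension is the number of nonfree Jordan blocks. We claim that, up to a character of $A[h]$,
\begin{equation}\label{tate}
\mathsf t(H_h)\cong H_{h/p}.
\end{equation}

The bundle $\Theta^n$ descends to $A/C$, so $C$ acts on $V$. The invariants of $V^\vee$ have dimension $n/p$, so $V\cong J^{\oplus n/p}$. If $p\nmid i$, then $\Sym^iJ$ is a summand of $J\otimes\Sym^{i-1}J$, and is free. If $p\mid i$, let $P_i$ be the space of polynomials in $z$ of degree at most $i$, with $\partial=d/dz$. Then $J\cong P_{p-1}^\vee$, and Hermite reciprocity gives
$$\Sym^iJ\cong H^0(\Sym^{p-1}\mathbb P^1,\cO(i))\cong\Sym^{p-1}P_i.$$
Now $P_i$ is the sum of $\Bbbk z^i$ and a free module. So $\Sym^iJ$ is the sum of $\Bbbk$ and a free module. Consequently,
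$$\dim\mathsf t(H_h)=\dim\Sym^{\ell/p}\Bbbk^{n/p}.$$

Let $V^{(p)}\subset\Sym^pV$ be the space of $p$-th powers. The composition
$$\Sym^{\ell/p}V^{(p)}\to\mathsf t(H_h)\to\Sym^\ell(V/\partial V)$$
has image $\Sym^{\ell/p}\overline V$, where $\overline V=(V/\partial V)^{(p)}$. By the dimension count, $\mathsf t(H_h)$ and $\Sym^{\ell/p}\overline V$ are the same quotient of $\Sym^{\ell/p}V^{(p)}$. Finally, $\overline V^\vee=H^0(A^{(p^2)},\Theta^{n/p})$, and $A[n]$ acts on its projectivization through the second Frobenius $A\to A^{(p^2)}$. As $A$ is supersingular, this isogeny is isomorphic to $p:A\to A$. This proves \eqref{tate}.

\vskip.05in
{\it Step 2.} Lift $X$ to $W=W(\Bbbk)$. The group algebra of $A_W[p]$ is $\Lambda=W[x]/(x\varphi(x))$, with $\varphi$ an Eisenstein polynomial of degree $p^2-1$. So $O=W[x]/\varphi$ is a discrete valuation ring. Considering $\ker x$, we see that the lift $H_W$ of $H_h$ is an extension of a free $O$-module by a free $W$-module. Since $\operatorname{Ext}^1_\Lambda(O,W)=\Bbbk$, the extension class is a matrix over $\Bbbk$. Diagonalizing it, we get
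$$H_W\cong W^{\oplus b}\oplus O^{\oplus c}\oplus\Lambda^{\oplus m}.$$
By \eqref{tate}, $b+c=\dim H_{h/p}$. On the generic fiber, a point $\alpha$ of order $p$ has trace $b-c$. By Proposition \ref{trace}, this trace is $\epsilon(\alpha)\dim H_{h/p}$, and $\epsilon(\alpha)=-1$ exactly in the exceptional case.

In the exceptional case we get $b=0$. As $A[2]$ is then the identity component of $A[h]$, the lemma follows.

Otherwise $c=0$, so the Jordan blocks of $H_h$ over $A[p]$ have sizes $1$ and $p^2$. The restriction to $A[p]$ of an indecomposable representation of $A[h]$ is given by a power of a single Jordan block. Its block sizes differ by at most $1$. Hence every indecomposable summand of $H_h$ is either projective or trivial on $A[p]$. The sum of those of the second kind is $\mathsf t(H_h)$, and \eqref{tate} applies. \qed

\vskip.1in
{\it Proof of Theorem \ref{t3}:} Write the asserted decomposition as $\Phi(\cM_h)$. Since $w(S)=1$, the numbers $\bfn_j$ do not depend on $h$. For $p\nmid h$, the assertion $\cF_h\cong\cM_h$ restates Theorem \ref{t1}. The exponents are nonnegative integers, being the multiplicities in characteristic $0$ of a point of order $j$, for $h=j$ or $h=2j$.

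Let $p\mid h$, and argue by induction on $h$. The sheaf $\cM_h$ has an obvious flat lift to $W$. By Lemma \ref{family}, it has the same length as $\cF_h$ at each point. Over $W$ we can write
$$\cM_h=\cG_0\oplus\cM',$$
with $\cG_0$ locally free on $A[h]$. Outside the exceptional case, $\cM'=\cM_{h/p}$. In the exceptional case, $\cM'$ is the part of $\bigoplus\cO_{Z_j}^{\oplus\bfn_j}$ at the closed points of odd order. In both cases, $\cM'$ has the same total length as the sheaf $\cF'$ of Lemma \ref{rec}, and every $\xi$ has a lift outside the support of $\cM'$.

Free summands lift to free submodules. So the rank of $\cG$ at $\xi$ is at most $\bfm_{\tilde\xi}$ for every lift $\tilde\xi$, and hence at most the rank of $\cG_0$. Comparing total lengths gives $\cG\cong\cG_0$. Thus $\cF'$ and $\cM'$ have the same length at each point. This finishes the exceptional case.

In the other cases, $\cF'$ is a translate of $\cF_{h/p}\cong\cM'$ with the same length function. The Fourier coefficients of this function on $A[h/p](\Bbbk)$ are, up to the factor $r$, traces of torsion points in characteristic $0$. They are nonzero by Proposition \ref{trace}. Hence the translation is trivial. \qed

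\subsection{Higher genus}
We prove Theorem \ref{t4}(i). Suppose that \eqref{naive} holds. As a representation of $A[p]$, the sheaf $\cO_{A[j]}$ is trivial if $p$ divides $h/j$, and free otherwise. Hence
\begin{equation}\label{ft}
H|_{A[p]}\text{ is the sum of a free and a trivial representation.}
\end{equation}
By Theorem \ref{t1}, the same holds, with the same ranks, for the geometric generic fiber over $R_1$. Lifting a basis of the free part gives a free submodule of $H_{R_1}$ with $R_1$-free quotient. The action on this quotient is generically trivial, hence trivial. Since free representations are injective, \eqref{ft} holds on every geometric fiber. We may therefore assume that $X$ is ordinary and satisfies \eqref{ft}.

As $g\geq2$, there are independent points $\alpha,\beta\in A[p](\Bbbk)$. Choose $x\in A$ so that
$$E=x\otimes\left(\cO\oplus\alpha\oplus\dots\oplus\alpha^{p-1}\right)^{\oplus n/p}$$
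has trivial determinant. By \eqref{ft}, an $\alpha$-invariant section $\sigma\in H$ can be written as $\sum_{i=0}^{p-1}\alpha^i\tau+\sigma'$, with $\sigma'$ invariant under $A[p]$. The sections vanishing at $E$ form an $\alpha$-stable subspace of codimension at most $1$, and $\alpha$ acts trivially on the quotient. So $\sum\alpha^i\tau$ vanishes at $E$, and likewise at $E\otimes\beta$. Thus
$$\sigma(E)=0\iff\sigma(E\otimes\beta)=0.$$

For $y\in A$, let $\theta_y$ be the section of $\cL$ vanishing at the bundles $G$ with $h^0(G\otimes y\otimes\kappa)\neq0$. The section $\sigma=\prod_i\theta_{y+i\alpha}^{\ell/p}$ spans an $\alpha$-stable subspace, so it is $\alpha$-invariant. It vanishes at $E$ exactly when $x+y$ lies in $\bigcup_it_{i\alpha}^\star\Theta$. Letting $y$ vary, we find that this union is invariant under $\beta$. Then $t_\beta^\star\Theta=t_{i\alpha}^\star\Theta$ for some $i$, which is impossible. \qed

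\subsection{A jump in genus three}
We prove Theorem \ref{t4}(ii). Here $\cF=\cH$, and $\Hom(\bfw_\xi,\bfe_{2,2})$ is the socle of $\cH_\xi$. We have $\bfn_1=4$ and $\bfn_2=\frac12$. So $\cH_\xi$ has length $8$ for $\xi=\cO$, and length $4$ otherwise.

Write $A[2]=G\times\mu_2^3$, with $G=(\mathbb Z/2)^3$. The space $V=H^0(M_0,\cL)$ has dimension $8$, and the theta group of $\Theta^2$ acts on it with weight $-1$. Hence it has a basis of $\mu_2^3$-eigenvectors $x_\sigma$, $\sigma\in G$, permuted simply transitively by $G$; compare \cite{LP}. The blocks of $\Sym^2V$ are therefore
$$\langle x_\sigma^2\rangle\cong\Bbbk[G],\qquad\langle x_\sigma x_{\sigma+\tau}\rangle\cong\Bbbk[G/\langle\tau\rangle]\cong\Bbbk[u,v]/(u^2,v^2)\quad(\tau\neq0).$$
Each has a one-dimensional socle. Consider the multiplication map
$$\mu:\Sym^2V\to H$$
between spaces of dimension $36$. In characteristic $0$, Beauville \cite{B1} proved that $\mu$ is bijective exactly when no even theta characteristic is effective. In genus $3$, this means that the curve is not hyperelliptic.

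\subsubsection{}
Let $X$ be hyperelliptic. It lifts to a hyperelliptic curve in characteristic $0$, and $V$ and $H$ commute with base change. Hence $\ker\mu\neq0$. In rank $2$, the system $|\cL|$ has no base points in any characteristic \cite{R}. By Proposition \ref{dim}, $\cL$ has Iitaka dimension $6$. So the image of $M_0$ in $\mathbb P^7$ is an irreducible nondegenerate hypersurface, and it lies on at most one quadric.

Thus $\ker\mu$ is the socle of one block. This is not the block of squares, on which $\mu$ is injective. Therefore some $\cH_\xi$ contains $\Bbbk[u,v]/(u,v)^2$, whose socle has dimension $2$.

\subsubsection{}
Let $X$ be nonhyperelliptic, so that $h^0(\kappa\otimes\xi)\leq1$ for all $\xi$. The point $\xi=\cO$ is regular, so there $\cH_\xi\cong\Bbbk[G]$ by Theorem \ref{t2}.

Let $\xi\neq\cO$. Apply the construction of Lemma \ref{family} over $R_0$ to $\Sym^2\bfe_{2,1}$. It gives an $R_0$-free sheaf with closed fiber $\Sym^2V$. By Beauville's theorem, its generic fiber is that of $\cH_R$. Its stalk at $\xi$ is cyclic, so it is $\cO_{T'}$ for a closed subscheme $T'\subset T$, flat of degree $4$ over $R_0$. By flatness, the stalk of $\cH_R$ is an $\cO_{T'}$-module.

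The closed fibers of $T'$ and $T$ have embedding dimensions $2$ and $3$. So the tangent space of $T'$ modulo $2$ is a proper subspace of that of $\overline T$. By Lemma \ref{tangent}, $T'$ modulo $2$ is regular. As before, $\cH_R/2$ is free over it, of rank $1$. Thus $\cH_\xi\cong\Bbbk[u,v]/(u^2,v^2)$, whose socle has dimension $1$. \qed

\section{The dimension and trace calculations}\label{calc}

It remains to prove Propositions \ref{dim} and \ref{trace}. Let $\mathcal U$ be the stack of all bundles of rank $n$ and degree $0$, and put $\cN=\Theta^\ell\otimes\det^\star\Theta$. By Subsection \ref{model}, Lemma \ref{phi} and \eqref{F},
\begin{equation}\label{ratio}
h^0(\mathcal U,\cN)=h^0(\bfe_{n,\ell}\otimes\Theta)=\frac{(r+k)^g}{r^g}\dim H.
\end{equation}

\subsection{Interpolation on Quot schemes}
\subsubsection{}
Fix $y\in A$ outside the theta divisor. Let $\mathcal B$ be the stack of bundles $V$ of rank $n+\ell$ with an isomorphism $\det V\cong\kappa^\ell\otimes y$. It is smooth and irreducible. Its regular functions are constant, because its semistable locus has a projective moduli space. Let $\pi:\mathcal Q\to\mathcal B$ be the relative Quot scheme of sequences
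$$0\to E\to V\to F\to0,\qquad E\in\mathcal U.$$
The stack $\mathcal Q$ is smooth and irreducible, and it dominates $\mathcal U$. Indeed, it is open in a vector bundle stack of extensions over the stack of pairs $(E,F)$ with fixed total determinant; see the appendix of \cite{H}.

The relative tangent complex $R\Hom(E,F)$ has rank $0$. So $\omega_\pi=\det R\Hom(E,F)^{-1}$, and the Jacobian of $\pi$ is the canonical section $\theta(E,F)$. It vanishes exactly when $\Hom(E,F)\neq0$. It is nonzero when $E$ and $F$ are sums of general line bundles of degrees $0$ and $g-1$. Hence $\pi$ is finite \'etale, say of degree $\nu$, over a dense open substack $\mathcal B^\circ$. The trace $\Tr_\pi:R\pi_\star\omega_\pi\to\cO$ of Grothendieck duality is given there by
$$\Tr_\pi(\sigma)(V)=\sum_{E\subset V}\frac{\sigma(E)}{\theta(E,V/E)}.$$
For a global section $\sigma$ of $\omega_\pi$, this is a regular function on $\mathcal B$, and hence a constant.

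\subsubsection{}
Let $E_0$ vary in $\mathcal U$, and write $e=\det E$ and $e_0=\det E_0$. On $\mathcal U\times\mathcal Q$, formula \eqref{deligne} and the theorem of the cube give
\begin{align*}
\omega_\pi\otimes\det R\Hom(E_0,F)&\cong\Theta(E)^\ell\otimes\Theta(E_0)^{-\ell}\otimes\cP(e-e_0,e-y)\\
&\cong\cN(E)\otimes\cN(E_0)^{-1}\otimes\Theta(e-e_0-y).
\end{align*}
Let $\vartheta$ be the theta function of $A$. Then
$$\Psi(E_0,E)=\theta(E_0,F)\,\vartheta(e-e_0-y)$$
is a section of $\cN(E_0)\otimes\cN(E)^{-1}\otimes\omega_\pi$. Since $\vartheta(-y)\neq0$, we may rescale it by a unit on $\mathcal Q$ so that $\Psi(E,E)=\theta(E,F)$.

If $E_0\neq E$ are two subsheaves of $V$ in the same fiber of $\pi$, the map $E_0\to V/E$ is nonzero. Hence $\Psi(E_0,E)=0$. We claim that for all $s\in H^0(\cN)$, $V\in\mathcal B^\circ$ and $E_0\in\mathcal U$,
\begin{equation}\label{interp}
s(E_0)=\sum_{E\subset V}s(E)\,\frac{\Psi(E_0,E)}{\theta(E,V/E)}.
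\end{equation}
Indeed, for fixed $E_0$ the right hand side is a trace, so it is independent of $V$. A general $E_0$ is a subsheaf of some $V\in\mathcal B^\circ$. For this $V$, only the term $E=E_0$ survives, and the claim follows.

Consequently, for $V\in\mathcal B^\circ$, the $\nu$ sections $\Psi(\cdot,E)/\theta(E,V/E)$ form a basis of $H^0(\cN)$, dual to the evaluations at the points $E\subset V$.

\subsubsection{}
{\it Proof of Proposition \ref{dim}:} We have shown that $h^0(\cN)=\nu$. In characteristic $0$, the Verlinde formula \cite{BL} and \eqref{ratio} give $\nu=\bfv_g(n,\ell)$. In characteristic $p$, lift $X$, $\kappa$ and a bundle $V\in\mathcal B^\circ$ to $R_1$. The Quot scheme of the lift is proper over $R_1$, and \'etale along the closed fiber. It is therefore finite \'etale, and $\nu$ has the same value as in characteristic $0$. Now use \eqref{ratio}. \qed

\subsection{The trace of a torsion point}
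We prove Proposition \ref{trace}, taking $\Bbbk=\mathbb C$.

\subsubsection{}
By \eqref{deligne}, tensoring by $\alpha$ lifts to $\Theta^\ell$ on $\mathcal U$. We choose the lift which restricts to the given one on $\cL^\ell$. It acts on $\bfe_{n,\ell}$ with finite order. Applying Lemma \ref{phi} to the eigenbundles, we see that its trace on $H^0(\cN)$ is $(r+k)^g/r^g$ times its trace on $H$. The basis found above gives
$$\Tr(\alpha,H^0(\cN))=\Tr_\pi(\sigma),\qquad\sigma=\Psi(E\otimes\alpha,E)\in H^0(\omega_\pi).$$

We evaluate this constant at a special point. Let $\rho:Y\to X$ be the cyclic \'etale cover defined by $\alpha$, of genus $\delta(g-1)+1$. Take $V=\rho_\star V'$, with $V'$ general of rank $(n+\ell)/\delta$ and degree $\ell(g-1)$, and let $y$ be determined by $\det V$. There is a natural isomorphism $u:V\otimes\alpha\to V$.

The points of $\pi^{-1}(V)$ with $u(E\otimes\alpha)=E$ will be called fixed. They are the sheaves $\rho_\star E'$, where $E'\subset V'$ has rank $n/\delta$ and degree $0$. By the preceding subsection applied to $Y$, their number is $\bfv_{\delta(g-1)+1}(n/\delta,\ell/\delta)$. The map $\pi$ is \'etale at these points. Indeed,
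$$\Hom(\rho_\star E',\rho_\star F')=\bigoplus_{\tau\in\operatorname{Gal}(Y/X)}\Hom(\tau^\star E',F')$$
vanishes for sums of general line bundles. By irreducibility, it vanishes on the whole Quot scheme of a general $V'$.

Each fixed point thus contributes to $\Tr_\pi(\sigma)(V)$ the scalar by which $\alpha$ acts on the fiber of $\Theta^\ell$. The semistable bundles $\rho_\star E'$ form a connected family, so this is one root of unity $\epsilon$. It remains to show that the rest of the fiber contributes nothing, and that $\epsilon=\epsilon(\alpha)$.

\subsubsection{}
Pass to the henselization of a smooth chart of $\mathcal B$ at $V$, with regular parameters $f=(f_1,\dots,f_m)$. Let $Q$ be the union of the connected components of $\mathcal Q$ over it which contain no fixed point. By tensoring $\Tr_\pi$ with the Koszul complex $\Kos(f)$, we see that it suffices to show that $\sigma$ maps to zero in $\mathbb H^0(Q,\omega_\pi\otimes\Kos(f))$.

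Resolve $\cO_X$ by two sufficiently negative vector bundles. This represents the natural map $R\Hom(V\otimes\alpha,V)\to R\Hom(E\otimes\alpha,F)$ by a map of complexes of vector bundles
$$[C^0\to C^1]\longrightarrow[G^0\stackrel d\to G^1],$$
the first of which comes from the base. Up to a unit, $\sigma=\det d$. Extend $u$ to a section of $C^0$, and let $\bar u$ be its image in $G^0$. At a point of the closed fiber, $\bar u$ is the map $E\otimes\alpha\to V\to V/E$. So $\bar u$ vanishes nowhere on $Q$. Moreover, $d\bar u=\sum f_ic_i$ for global sections $c_i$ of $G^1$. These define a map $\Kos(d\bar u)\to\Kos(f)$ which is the identity in degree $0$.

It is therefore enough to show that $\det d$ maps to zero in the hypercohomology of $\omega_\pi\otimes\Kos(d\bar u)$. This can be checked on the total space of $\mathcal Hom(G^0,G^1)$, with $d$ tautological, and then pulled back to $Q$. There $d\bar u$ is a regular section, because $\bar u$ is nowhere zero. Its Koszul complex resolves the structure sheaf of the subbundle $\{d\bar u=0\}$, and $\det d$ vanishes on this subbundle.

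\subsubsection{}
Finally, we compute $\epsilon$ at $E=x\otimes(\rho_\star\cO_Y)^{\oplus n/\delta}$, where $x$ is chosen to make the determinant trivial. In particular, $nx\in\langle\alpha\rangle$. Let $\psi:A\to A'=A/\langle\alpha\rangle$ be the quotient, and write $h=h'\circ\psi$. The map $z\mapsto E\otimes z$ to the coarse moduli space factors as $i\circ\psi$. By \eqref{lin}, the bundle
$$i^\star\Theta^\ell\otimes(h')^\star\Theta^{-rk}$$
is flat, with monodromy $\epsilon^{\pm1}$ along a lattice vector $v$ of $A'$ lifting $\alpha$.

The pullback of the theta divisor under $i$ is $\frac n\delta\psi_\star(t_x^\star\Theta)$. Since $\frac{n\ell}\delta x\in\langle\alpha\rangle$, the theorem of the square gives
$$i^\star\Theta^\ell\cong\cO(\psi_\star\Theta)^{n\ell/\delta}.$$
The flat bundle is therefore symmetric, and $\epsilon=\pm1$. If $h$ is odd, then $\epsilon^h=1$ forces $\epsilon=1$.

If $h$ is even, then $i^\star\Theta^\ell$ is the square of a symmetric bundle, so its Appell--Humbert semicharacter is trivial. Hence $\epsilon=\chi(hv)^{rk}$, where $\chi$ is the semicharacter of $\Theta$. For a lattice vector $\lambda$, the sign $\chi(\lambda)$ compares the parities of the multiplicities of the theta divisor at $\lambda/2$ and at $0$ \cite[\S4.7]{BiL}. By Riemann's singularity theorem,
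$$\chi(hv)=(-1)^{h^0(\kappa\otimes\alpha^{h/2})+h^0(\kappa)}.$$
Thus $\epsilon=\epsilon(\alpha)$, and Proposition \ref{trace} is proved. \qed

\end{document}
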